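\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\Game}{}
\renewcommand{\Game}{\mathsf{G}}
\newcommand{\Arena}{\mathsf{A}}
\newcommand{\Avp}{\mathsf{A}^{\mathrm{vp}}}
\newcommand{\AAr}{\textsf{AA}}
\newcommand{\Adm}{\mathsf{Adm}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\sinit}{s_{\mathrm{init}}}
\newcommand{\G}{\mathtt{G}}
\newcommand{\GF}{\mathtt{GF}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\Ptime}{\textsf{P}}

\title{Assume-Admissible Synthesis as Winning under Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short, self-contained proof of the theorem of Brenguier, Raskin and Sankur that assume-admissible synthesis is \PSPACE-complete for Muller objectives and \Ptime-complete for B\"uchi objectives. The proof rests on one operation, which \emph{repairs} an arbitrary strategy into an admissible one. Since repair can be done last, the zero-sum game to be solved need not express the admissibility of the strategy we are looking for. It is enough to delete some edges of the arena and to win there under an explicit hypothesis on the other players. The same operation turns the solutions of this game into finite-memory solutions of the synthesis problem.
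\end{abstract}

\section{Introduction}
\label{section:intro}

Reactive synthesis is usually modelled by a zero-sum game between a system and a hostile environment. When a system has several components, each with a specification of its own, this model asks too much: a component may be unable to win against arbitrary partners, and yet win against all sensible ones.

A familiar remedy is to require a component to win only on those runs where the others meet their specifications. Its drawback is that the component may then succeed by making the others fail~\cite{BEJK14}. Brenguier, Raskin and Sankur~\cite{BRS15} proposed instead the rule of \emph{assume-admissible synthesis} (\AAr). A strategy is \emph{admissible} if no other strategy does at least as well against all opponents and better against some. The rule asks each player for an admissible strategy that wins whenever the others play admissibly.

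The main algorithmic result of~\cite{BRS15}, Theorem~4 there, determines the complexity of this rule.\footnote{Statement numbers and comparisons refer to the arXiv version of July 2015. We have not compared our proof with the text of the journal version~\cite{BRS17}.} Its proof imports from~\cite{BRS14} an outcome automaton, a description of the strategies that win against admissible ones, and a polynomial-space procedure, all designed for the \emph{iterated} elimination of dominated strategies. It then forms an objective~$\Omega_i$ expressing the admissibility of all players, and encodes its safety parts in a product game. For B\"uchi objectives it further constructs and verifies a parity automaton with four colours.

\smallskip
\noindent\textbf{Contributions.}
Our main contribution is a proof of this theorem, in full, that needs none of these steps (Theorem~\ref{thm:main}). We prove everything that we use about admissibility, and cite only standard results on zero-sum games. There are two simplifications.

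First, we leave the admissibility of player~$i$ out of the objective that he has to win, and restore it afterwards by repairing his strategy. Only assumptions on the other players remain, and their safety parts are enforced by deleting edges. Rule \AAr\ thus becomes the familiar remedy above, applied in a subarena and with each assumption $\phi_j$ weakened to ``$\phi_j$ holds, or a set $K_j$ is visited infinitely often'' (Lemma~\ref{lem:reduction}). The product game of~\cite{BRS15} plays no role in the algorithm. Its correctness, which is part of the theorem, follows from two inclusions.

Second, the same repair supplies all the admissible strategies that the proof needs. It gives their existence, shows that one lies above every strategy, and realizes the prescribed outcomes (Lemmas~\ref{lem:repair} and~\ref{lem:outcomes}). We use neither determinacy nor automata for this.

As a further contribution, we show that the repair is effective, so that solutions can also be computed (Theorem~\ref{thm:compute}). Some such step is necessary, because a strategy that is winning for $\Omega_i$ can be dominated (Remark~\ref{rem:omega}).

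\smallskip
\noindent\textbf{Related works.}
The facts about admissibility that we reprove in Section~\ref{section:outcomes} are known. Berwanger~\cite{Ber07} introduced the values, characterized admissible strategies as those which attain the value at every history, and showed that every dominated strategy is dominated by an admissible one. Related characterizations appear in best-effort synthesis~\cite{Fae09,ADR21}. Our proof of Lemma~\ref{lem:optimal} is the usual argument at the point where two strategies part, as in~\cite{BPRS16}. Improving a strategy by switching where it falls short is also an established idea, see~\cite{Ber07} and~\cite[Lemma~28]{BJPRV18}.

Value-preserving edges and help states come from~\cite{BRS14}, and Lemma~\ref{lem:outcomes} is a compact form of \cite[Lemma~3]{BRS15}. The proof of Lemma~1 in~\cite{BRS15} already replaces a strategy by an admissible one that dominates it, in order to compare two synthesis rules. We make this replacement the basis of the algorithm. Our lower bounds use the reduction of~\cite{BRS15}.

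Later works extend the rule to quantitative games~\cite{BPRS16}, where a dominated strategy may have no admissible strategy above it, and to concurrent games~\cite{BGRS17}, through a reduction to games of imperfect information. We consider only the original setting.

\smallskip
\noindent\textbf{Structure of the paper.}
We fix notation in Sect.~\ref{section:def} and recall the two synthesis rules in Sect.~\ref{section:rules}. Sect.~\ref{section:outcomes} presents the repair and the outcomes of admissible strategies, and Sect.~\ref{section:algo} the algorithm. All proofs are in the appendix.

\section{Definitions}
\label{section:def}

An \emph{arena} $\Arena=\langle P,(S_i)_{i\in P},\sinit,E\rangle$ is a finite directed graph $(S,E)$ without dead ends, with an initial state $\sinit$ and a partition $S=\biguplus_{i\in P}S_i$ of the states among a finite set $P$ of players. In~\cite{BRS15} edges carry actions, but strategies and objectives read only states, so we identify a move with its target.

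A \emph{history} $h$ is a finite non-empty path, with last state $\last(h)$. A \emph{run} $\rho=\rho_1\rho_2\ldots$ is an infinite path, and $\rho_{\le k}=\rho_1\ldots\rho_k$. A \emph{strategy} $\sigma$ of player~$i$ maps each history ending in $S_i$ to a successor of its last state. A \emph{continuation of $h$ under $\sigma$} is a run extending $h$ in which player~$i$ moves according to $\sigma$ from the end of $h$ on. The \emph{outcomes} of $\sigma$ are the continuations of $\sinit$, and their finite prefixes are \emph{compatible} with $\sigma$. For a set $\Sigma$ of strategies, $\Out(\Sigma)$ collects the outcomes of its members. A \emph{profile} $\sigma_{-i}$ consists of one strategy for each player other than~$i$. Together with $\sigma$ it produces a single outcome, and every outcome of $\sigma$ is produced by some profile.

An \emph{objective} is a set of runs, and we write Boolean operations on objectives as connectives. A strategy is \emph{winning} for an objective if all its outcomes satisfy it. For $D\subseteq E$, the objective $\G(D)$ requires that only edges of $D$ be used. For $B\subseteq S$, the \emph{B\"uchi} objective $\GF(B)$ requires infinitely many visits to $B$. A \emph{Muller} objective is given by a Boolean circuit with one input per state, which is evaluated on the set of states visited infinitely often. A \emph{game} $\Game=\langle\Arena,(\phi_i)_{i\in P}\rangle$ gives each player a Muller objective. Until we discuss complexity, we only use that each $\phi_i$ is \emph{prefix-independent}: a run satisfies it iff its suffixes do.

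For strategies $\sigma,\tau$ of player~$i$, write $\sigma\preceq\tau$ if $\tau$ achieves $\phi_i$ against every profile against which $\sigma$ does. We say that $\tau$ \emph{dominates} $\sigma$ if $\sigma\preceq\tau$ and $\tau\not\preceq\sigma$. The strategies that are not dominated are \emph{admissible}, and form the set $\Adm_i$.

We use the following results on zero-sum games, that is, on the existence of a winning strategy for one given player.
\begin{itemize}
\item[(Z1)] For Muller objectives given by circuits, the problem is \PSPACE-complete~\cite{HD05,Hun07}. A finite-memory winning strategy, if there is one, can be computed in exponential time~\cite{NRZ14}.
\item[(Z2)] Let the states have colours in $\{0,1,2\}$, and let the objective be that the largest colour seen infinitely often is even. Then the problem is in \Ptime, and a memoryless winning strategy, if there is one, can be computed in polynomial time~\cite{Jur00}. This covers B\"uchi objectives, for which the problem is \Ptime-hard, as it contains alternating reachability~\cite{Imm81}.
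\end{itemize}

\section{Synthesis Rules}
\label{section:rules}

We will reduce the second of the following rules to the first, which is just a zero-sum game.

\begin{quote}
\textbf{Rule \textsf{Win-under-Hyp}.} Player~$i$ \emph{wins $\phi_i$ under hypothesis $\psi$} if he has a winning strategy for $\psi\Rightarrow\phi_i$.
\end{quote}

\begin{quote}
\textbf{Rule \AAr.} A strategy of player~$i$ is \emph{\AAr-winning} if it is admissible and achieves $\phi_i$ against every profile in $\prod_{j\ne i}\Adm_j$. The rule has a solution if every player has an \AAr-winning strategy.
\end{quote}

\noindent
\emph{\AAr-synthesis} is the problem of deciding whether rule \AAr\ has a solution in a given game.

\section{Outcomes of Admissible Strategies}
\label{section:outcomes}

In this section, we fix a player~$i$ and describe the runs that his admissible strategies allow. A run is called \emph{winning} or \emph{losing} according to whether it satisfies $\phi_i$. The game of Fig.~\ref{fig:example} will illustrate the definitions.

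\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,every node/.style={draw,minimum size=7mm}]
\node[circle] (b) at (-2,0) {$s_2$};
\node (a) at (0,0) {$s_1$};
\node (c) at (2,0) {$s_3$};
\node[circle] (d) at (4,0) {$s_4$};
\node[circle] (e) at (6,0) {$s_5$};
\draw[->] (0,-0.9) -- (a);
\path[->] (a) edge[loop above] (a) (a) edge (b) (b) edge[loop above] (b)
 (a) edge[dashed] (c) (c) edge[loop above] (c)
 (c) edge[bend left=20] (d) (d) edge[bend left=20] (c)
 (d) edge (e) (e) edge[bend left=40] (c);
\end{tikzpicture}
\caption{A game with $\phi_1=\GF\{s_2,s_5\}$ and $\phi_2=\GF\{s_2\}$. Circles belong to player~1 and squares to player~2.}
\label{fig:example}
\end{figure}

\noindent\textbf{Values.}
For a strategy $\sigma$ of player~$i$, let $v_i(\sigma,h)$ be $1$ if all continuations of $h$ under $\sigma$ are winning, $-1$ if none is, and $0$ otherwise. The \emph{value} of $h$ is $\val_i(h)=\max_\sigma v_i(\sigma,h)$. By prefix independence it depends only on $\last(h)$, and we let $V_{i,x}$ be the set of states of value~$x$. So $V_{i,1}$ consists of the states from which player~$i$ can force a win, and $V_{i,-1}$ of those from which no run is winning. Looking at the first move gives three facts.
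\begin{itemize}
\item[(V1)] The value of a state of $S_i$ is the largest value of its successors.
\item[(V2)] If a state outside $S_i$ has value $1$, so do all its successors.
\item[(V3)] A state has value $-1$ iff all its successors do.
\end{itemize}
Let $E_i$ be the set of \emph{value-preserving} edges, that is, edges $(s,t)$ with $s\notin S_i$ or $\val_i(s)=\val_i(t)$. By (V2) and (V3), a run in $\G(E_i)$ can leave neither $V_{i,1}$ nor $V_{i,-1}$.

We say that $\sigma$ is \emph{optimal at $h$} if $v_i(\sigma,h)=\val_i(h)$, and \emph{optimal} if it is optimal at every compatible history.

\begin{restatable}{lemma}{lmoptimal}
\label{lem:optimal}
Every optimal strategy is admissible.
\end{restatable}

\noindent\textbf{Repair.}
For each state $s$, fix a strategy $\tau_s$ that is optimal at the one-state history~$s$. It exists by the definition of the value, and nothing is required of it at longer histories. The \emph{repair} $\sigma^+$ of a strategy $\sigma$ always moves as its \emph{current strategy} does. This is initially $\sigma$, and it is updated as follows.
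\begin{quote}
On arriving at a history $h$, whoever owns $\last(h)$, keep the current strategy if it is optimal at $h$. Otherwise replace it by $\tau_{\last(h)}$, started afresh from $\last(h)$.
\end{quote}
The update is also made at the initial history. Infinitely many replacements may occur along a run. This does no harm, since a strategy that has become sure to win is never replaced.

\begin{restatable}{lemma}{lmrepair}
\label{lem:repair}
For every strategy $\sigma$, the repair $\sigma^+$ is optimal and $\sigma\preceq\sigma^+$. If $\sigma$ is not optimal, then $\sigma^+$ dominates it.
\end{restatable}

In particular, $\sigma^+$ is admissible, and all admissible strategies are optimal.

\smallskip
\noindent\textbf{Outcomes.}
An admissible strategy may lose because winning has become impossible, or because the others keep declining to help. A \emph{help state} is a state of $V_{i,0}\setminus S_i$ with two distinct successors of value at least~$0$. Writing $H_i$ for the set of help states, we put
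\[
K_i=V_{i,-1}\cup H_i,\qquad \psi_i=\phi_i\lor\GF(K_i).
\]

\begin{restatable}{lemma}{lmoutcomes}
\label{lem:outcomes}
A run from $\sinit$ belongs to $\Out(\Adm_i)$ iff it satisfies $\G(E_i)\land\psi_i$.
\end{restatable}

In Fig.~\ref{fig:example}, player~1 has value $1$ at $s_2$ and $0$ elsewhere, and $K_1=\{s_1,s_3\}$. Player~2 has value $1$ at $s_1,s_2$ and $-1$ elsewhere, and $K_2=\{s_3,s_4,s_5\}$. The dashed edge is not in $E_2$, and the run $s_1^\omega$ violates $\psi_2$. So an admissible player~2 eventually moves to $s_2$.

\section{Algorithm for Assume-Admissible Synthesis}
\label{section:algo}

In this section, we turn Lemma~\ref{lem:outcomes} into an algorithm. Consider the objectives
\[
\Theta_i=\Big(\bigwedge_{j\ne i}\Out(\Adm_j)\Big)\Rightarrow\phi_i,
\qquad
\Omega_i=\Out(\Adm_i)\land\Theta_i .
\]
The algorithm of~\cite{BRS15} solves the game with objective $\Omega_i$. Repair shows that its first conjunct can be dropped.

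\begin{restatable}{lemma}{lmsandwich}
\label{lem:sandwich}
Every \AAr-winning strategy of player~$i$ is winning for $\Omega_i$. If $\sigma$ is winning for $\Theta_i$, then $\sigma^+$ is \AAr-winning.
\end{restatable}

Let $\Avp$ be the arena $\Arena$ restricted to the edges in $\bigcap_{j\in P}E_j$. It has no dead ends, by (V1). The sets $K_j$ are still those computed in $\Arena$.

\begin{restatable}{lemma}{lmreduction}
\label{lem:reduction}
Player~$i$ has an \AAr-winning strategy in $\Game$ iff, in $\Avp$, he wins $\phi_i$ under hypothesis $\bigwedge_{j\ne i}\psi_j$.
\end{restatable}

The algorithm computes the values, deletes the edges that do not preserve them, and solves one zero-sum game per player. If $\phi_j=\GF(B_j)$, then $\psi_j=\GF(B_j\cup K_j)$. So for B\"uchi objectives these are GR(1) games~\cite{PPS06} with a single guarantee.

To state the theorem of~\cite{BRS15} in full, we recall their game $\Game_i'$. It extends $\Game$ with a flag in $\{\bot,0,\top\}$, initially~$0$. The first edge taken outside $\bigcap_j E_j$ sets the flag permanently: to $\bot$ if that edge is outside $E_i$, and to $\top$ otherwise. The objective is
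\[
\Omega_i'=\Big(\GF(S\times\{0\})\land M_i\land\big(\textstyle\bigwedge_{j\ne i}M_j\Rightarrow\phi_i\big)\Big)\lor\Big(\GF(S\times\{\top\})\land M_i\Big),
\]
where $M_j=\big(\GF(V_{j,1})\Rightarrow\phi_j\big)\land\big(\GF(V_{j,0})\Rightarrow(\phi_j\lor\GF(H_j))\big)$, and both $M_j$ and $\phi_i$ ignore the flag.

\begin{restatable}{theorem}{thmmain}
\label{thm:main}
\AAr-synthesis is \PSPACE-complete for multiplayer games with Muller objectives, and \Ptime-complete when the objectives are B\"uchi. Moreover, player~$i$ has a winning strategy for $\Omega_i$ in $\Game$ iff he has one for $\Omega_i'$ in $\Game_i'$.
\end{restatable}

\begin{remark}
\label{rem:omega}
Lemma~4 of~\cite{BRS15} says that the strategies winning for $\Omega_i$ are exactly the \AAr-winning ones. In fact only the existence of such strategies is equivalent, which is all that Theorem~\ref{thm:main} needs. In Fig.~\ref{fig:example}, let $\sigma$ always move from $s_4$ to $s_3$. Each of its outcomes ends in $s_2$ or visits $K_1$ infinitely often, so it lies in $\Out(\Adm_1)$. Those that lie in $\Out(\Adm_2)$ end in $s_2$. Thus $\sigma$ is winning for $\Omega_1$. Yet it is dominated by the strategy that always moves from $s_4$ to $s_5$.
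\end{remark}

To synthesize a solution, we therefore solve the zero-sum game and then repair the strategy obtained.

\begin{restatable}{theorem}{thmcompute}
\label{thm:compute}
If rule \AAr\ has a solution, then finite-memory \AAr-winning strategies for all players can be computed in exponential time, and in polynomial time for B\"uchi objectives.
\end{restatable}

\section{Conclusion}

We have shown that assume-admissible synthesis amounts to winning under hypothesis, once the edges that lower their owner's value are deleted and each assumption $\phi_j$ is weakened to $\phi_j\lor\GF(K_j)$. The complexity bounds then follow from those for zero-sum games. The reduction holds for all prefix-independent objectives, so it applies whenever the values can be computed and the resulting implication can be solved.

\begin{thebibliography}{99}
\bibitem{ADR21} B.~Aminof, G.~De~Giacomo, and S.~Rubin. Best-effort synthesis: Doing your best is not harder than giving up. In \emph{IJCAI}, 2021.
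\bibitem{BGRS17} N.~Basset, G.~Geeraerts, J.-F.~Raskin, and O.~Sankur. Admissibility in concurrent games. In \emph{ICALP}, 2017. arXiv:1702.06439.
\bibitem{BJPRV18} N.~Basset, I.~Jecker, A.~Pauly, J.-F.~Raskin, and M.~Van~den~Bogaard. Beyond admissibility: Dominance between chains of strategies. In \emph{CSL}, 2018. arXiv:1805.11608.
\bibitem{Ber07} D.~Berwanger. Admissibility in infinite games. In \emph{STACS}, 2007.
\bibitem{BEJK14} R.~Bloem, R.~Ehlers, S.~Jacobs, and R.~K\"onighofer. How to handle assumptions in synthesis. In \emph{SYNT}, 2014. arXiv:1407.5395.
\bibitem{BPRS16} R.~Brenguier, G.~A.~P\'erez, J.-F.~Raskin, and O.~Sankur. Admissibility in quantitative graph games. In \emph{FSTTCS}, 2016. arXiv:1611.08677.
\bibitem{BRS15} R.~Brenguier, J.-F.~Raskin, and O.~Sankur. Assume-admissible synthesis. In \emph{CONCUR}, LIPIcs 42, pages 100--113, 2015. arXiv:1507.00623.
\bibitem{BRS17} R.~Brenguier, J.-F.~Raskin, and O.~Sankur. Assume-admissible synthesis. \emph{Acta Informatica}, 54, 2017.
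\bibitem{BRS14} R.~Brenguier, J.-F.~Raskin, and M.~Sassolas. The complexity of admissibility in omega-regular games. In \emph{CSL-LICS}, 2014. arXiv:1304.1682.
\bibitem{Fae09} M.~Faella. Admissible strategies in infinite games over graphs. In \emph{MFCS}, 2009.
\bibitem{Hun07} P.~Hunter. \emph{Complexity and Infinite Games on Finite Graphs}. PhD thesis, University of Cambridge, 2007.
\bibitem{HD05} P.~Hunter and A.~Dawar. Complexity bounds for regular games. In \emph{MFCS}, 2005.
\bibitem{Imm81} N.~Immerman. Number of quantifiers is better than number of tape cells. \emph{Journal of Computer and System Sciences}, 22, 1981.
\bibitem{Jur00} M.~Jurdzi\'nski. Small progress measures for solving parity games. In \emph{STACS}, 2000.
\bibitem{NRZ14} D.~Neider, R.~Rabinovich, and M.~Zimmermann. Down the Borel hierarchy: Solving Muller games via safety games. \emph{Theoretical Computer Science}, 560, 2014.
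\bibitem{PPS06} N.~Piterman, A.~Pnueli, and Y.~Sa'ar. Synthesis of reactive(1) designs. In \emph{VMCAI}, 2006.
\end{thebibliography}

\appendix

\section{Complements on Outcomes of Admissible Strategies (Section~\ref{section:outcomes})}

We prove Lemmas~\ref{lem:optimal}--\ref{lem:outcomes}, writing $v$ and $\val$ for $v_i$ and $\val_i$.

\lmoptimal*
\begin{proof}
Let $\sigma$ be optimal, and suppose that $\tau$ wins and $\sigma$ loses against some profile. The longest common prefix $h$ of the two outcomes ends in $S_i$, and $\sigma(h)\ne\tau(h)$. These outcomes and the optimality of $\sigma$ give
\[
0\le v(\tau,h)\le\val(h)=v(\sigma,h)\le 0 .
\]
So $h$ also has a winning continuation under $\sigma$ and a losing one under $\tau$. These two runs part at a move of player~$i$, so a single profile produces both. Hence $\sigma\not\preceq\tau$.
\end{proof}

\lmrepair*
\begin{proof}
\fbox{Optimality} Let $\tau$ be the current strategy after the update at $h$, so that $v(\tau,h)=\val(h)$. If $\val(h)=-1$, there is nothing to prove. If $\val(h)=1$, then $\tau$ keeps value $1$ along all its continuations of $h$. It is therefore never replaced, and $v(\sigma^+,h)=1$.

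If $\val(h)=0$, take a winning continuation $\rho$ of $h$ under $\tau$. Either $\sigma^+$ follows all of $\rho$, or it follows $\rho$ up to a history $h'$ at which $\tau$ is replaced. In the second case $0\le v(\tau,h')<\val(h')$, so $\val(h')=1$, and $\sigma^+$ wins from $h'$ by the previous paragraph. In both cases $v(\sigma^+,h)\ge0$.

\fbox{Dominance} The two strategies agree until the play reaches a first history $h$ at which $\sigma$ is not optimal. Against a profile that leads to no such $h$, they have the same outcome. At such an $h$ we have $v(\sigma,h)<v(\sigma^+,h)$, so either $\sigma$ is sure to lose or $\sigma^+$ is sure to win. Hence $\sigma\preceq\sigma^+$.

If $\sigma$ is not optimal, then such an $h$ exists, and it is compatible with both strategies. If $v(\sigma,h)=-1$, choose a profile producing a winning continuation of $h$ under $\sigma^+$. Otherwise $v(\sigma,h)=0$ and $v(\sigma^+,h)=1$, and we choose a profile producing a losing continuation of $h$ under $\sigma$. Against the chosen profile, both outcomes pass through $h$, and only $\sigma^+$ wins.
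\end{proof}

\lmoutcomes*
\begin{proof}
\fbox{$\Rightarrow$} Let $\rho$ be an outcome of an admissible strategy $\sigma$, which is optimal by Lemma~\ref{lem:repair}. If $\rho_k\in S_i$, then $\rho_{\le k}$ and $\rho_{\le k+1}$ have the same continuations under $\sigma$, so $\val(\rho_k)=\val(\rho_{k+1})$. Thus $\rho$ satisfies $\G(E_i)$.

Suppose that $\rho$ is losing and avoids $K_i$ from position $k$ on. From there on its states have value~$0$: value $-1$ would put them in $K_i$, and value $1$ would make $\rho$ winning, as $\sigma$ is optimal. So $\rho_{\le k}$ has a winning continuation under $\sigma$. This run parts from $\rho$ at some $\rho_\ell$ with $\ell\ge k$, and $\rho_\ell\notin S_i$ because both runs follow $\sigma$. Both runs move on to states of value at least~$0$. Hence $\rho_\ell\in H_i\subseteq K_i$, a contradiction.

\fbox{$\Leftarrow$} Let $\rho$ satisfy $\G(E_i)\land\psi_i$. Let $\sigma$ follow $\rho$, and switch for good to $\tau_t$ if the play leaves $\rho$ for a state~$t$. We show that $\sigma$ is optimal at every prefix $h=\rho_{\le k}$. Then no replacement occurs along $\rho$, and $\rho$ is an outcome of the admissible strategy $\sigma^+$. The case $\val(h)=-1$ is trivial.
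\begin{itemize}
\item Let $\val(h)=1$. The rest of $\rho$ stays in $V_{i,1}$, which is disjoint from $K_i$, so $\rho$ is winning. Any other continuation of $h$ under $\sigma$ leaves $\rho$ by a move of another player. By (V2) this move leads to a state $t$ of value~$1$, from which $\tau_t$ wins.
\item Let $\val(h)=0$. We need one winning continuation of $h$ under $\sigma$. If $\rho$ is winning, we have it. Otherwise there is a least $\ell\ge k$ with $\rho_\ell\in K_i$. If $\rho_\ell\in H_i$, then its owner is not player~$i$, and can leave $\rho$ for a state $t$ of value at least~$0$. If $\val(\rho_\ell)=-1$, then $\ell>k$ and $\val(\rho_{\ell-1})\ge0$. As $\rho$ satisfies $\G(E_i)$, the owner of $\rho_{\ell-1}$ is not player~$i$, and by (V3) he can leave $\rho$ for a state $t$ of value at least~$0$. In both cases, $t$ has a winning continuation under $\tau_t$.\qedhere
\end{itemize}
\end{proof}

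\section{Complements on the Algorithm (Section~\ref{section:algo})}

\subsection{Reduction}

We prove Lemmas~\ref{lem:sandwich} and~\ref{lem:reduction}.

\lmsandwich*
\begin{proof}
The runs that $\sigma$ produces against profiles in $\prod_{j\ne i}\Adm_j$ are exactly its outcomes that lie in $\Out(\Adm_j)$ for all $j\ne i$. So $\sigma$ wins against all these profiles iff it is winning for $\Theta_i$. This gives the first claim. The second follows because $\sigma^+$ is admissible and $\sigma\preceq\sigma^+$.
\end{proof}

\lmreduction*
\begin{proof}
\fbox{$\Rightarrow$} By Lemma~\ref{lem:outcomes}, the outcomes of an \AAr-winning strategy satisfy $\G(E_i)$, so it can be played in $\Avp$. By the same lemma, an outcome in $\Avp$ that satisfies $\psi_j$ for all $j\ne i$ lies in all the sets $\Out(\Adm_j)$, $j\ne i$. It therefore satisfies $\phi_i$.

\fbox{$\Leftarrow$} Take a winning strategy in $\Avp$, and extend it arbitrarily to a strategy $\sigma$ in $\Arena$. Let $\rho$ be an outcome of $\sigma$ that lies in $\Out(\Adm_j)$ for all $j\ne i$. By Lemma~\ref{lem:outcomes}, it satisfies $\G(E_j)\land\psi_j$ for these $j$. No player is the first to leave $\Avp$, so $\rho$ stays in $\Avp$ and satisfies $\phi_i$. Thus $\sigma$ is winning for $\Theta_i$, and $\sigma^+$ is \AAr-winning by Lemma~\ref{lem:sandwich}.
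\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\thmmain*
\begin{proof}
\fbox{Upper bounds} We have $\val_j(s)=1$ iff player~$j$ can win $\phi_j$ from $s$, and $\val_j(s)\ge0$ iff he can do so when given all the states. So $2|P||S|$ zero-sum games with the original objectives determine all values, and hence $\Avp$ and the sets $K_j$. It remains to solve the $|P|$ games of Lemma~\ref{lem:reduction}. Their objectives have circuits of polynomial size, so (Z1) puts the whole problem in \PSPACE.

Now let $\phi_j=\GF(B_j)$ for all $j$. The values are computed in polynomial time by (Z2). List the sets $B_j\cup K_j$, $j\ne i$, as $C_0,\dots,C_{m-1}$; if $m=0$, the game to solve is a B\"uchi game. Otherwise add to $\Avp$ the usual counter $c$ modulo $m$, which advances on leaving a state of $C_c$. It advances infinitely often iff every $C_c$ is visited infinitely often. Give $(s,c)$ colour $2$ if $s\in B_i$, colour $1$ if $s\in C_c\setminus B_i$, and colour $0$ otherwise. The largest colour seen infinitely often is odd iff the hypothesis holds and $\phi_i$ fails, so (Z2) applies.

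\fbox{Lower bounds} Given a two-player zero-sum game, keep the objective of player~1 and give player~2 the objective $\GF(S)$, which always holds. All strategies of player~2 are then \AAr-winning. A winning strategy is never dominated, so the \AAr-winning strategies of player~1 are his winning strategies. Hardness follows from (Z1) and (Z2).

\fbox{$\Omega_i$ and $\Omega_i'$} The flag is a function of the history, so we identify the runs and strategies of $\Game_i'$ with those of $\Game$. We show that $\Omega_i\subseteq\Omega_i'\subseteq\Theta_i$ on runs from $\sinit$. By Lemma~\ref{lem:sandwich}, each of these objectives can then be won iff player~$i$ has an \AAr-winning strategy.

A run in $\G(E_j)$ eventually stays in one of $V_{j,1}$, $V_{j,0}$, $V_{j,-1}$. In these three cases, both $M_j$ and $\psi_j$ reduce to $\phi_j$, to $\phi_j\lor\GF(H_j)$, and to true, respectively. So Lemma~\ref{lem:outcomes} reads $\Out(\Adm_j)=\G(E_j)\land M_j$.

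A run in $\Omega_i$ thus satisfies $M_i$ and never has flag $\bot$. If it reaches flag $\top$, it satisfies the second disjunct of $\Omega_i'$. If not, it satisfies every $\G(E_j)$, so that $\Theta_i$ gives $\bigwedge_{j\ne i}M_j\Rightarrow\phi_i$, and the first disjunct holds.

Finally, let a run in $\Omega_i'$ lie in $\Out(\Adm_j)$ for all $j\ne i$. It never has flag $\top$, so it satisfies the first disjunct. It also satisfies $M_j$ for all $j\ne i$, and hence $\phi_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:compute}}

\thmcompute*
\begin{proof}
Fix a player~$i$. Using (Z1), or (Z2) and the counter, compute a finite-memory winning strategy for the game of Lemma~\ref{lem:reduction}. Extend it to a strategy $\sigma$ in $\Arena$ by fixed moves once the play has left $\Avp$. The proof of that lemma shows that $\sigma^+$ is \AAr-winning.

The zero-sum games that determine the values also provide finite-memory strategies $\tau_s$. If $\val_i(s)=1$, take a winning strategy from $s$. If $\val_i(s)=0$, take a winning strategy in the game where player~$i$ owns all states, and keep only its moves at $S_i$. If $\val_i(s)=-1$, take any memoryless strategy.

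For each $\tau$ among $\sigma$ and the $\tau_s$, the number $v_i(\tau,h)$ depends only on $\last(h)$ and the current memory state. We compute it by searching the product of $\Arena$ with $\tau$ for a winning run and for a losing run. For a B\"uchi objective, we look for a reachable cycle that meets $B_i$, and for one that avoids it. For a Muller objective, we try every $F\subseteq S$. Some run visits exactly the states of $F$ infinitely often iff the part of the product above $F$ has a strongly connected component that contains a cycle, projects onto $F$, and is reachable in the product.

The test in the definition of the repair can therefore be tabulated. So $\sigma^+$ is implemented on the disjoint union of the memories of $\sigma$ and the $\tau_s$, and is computed within the stated time.
\end{proof}

\end{document}
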